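\documentclass[10pt]{amsart}
\usepackage[hmargin=3.3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\HMod}{\mathrm{HMod}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\sys}{sys}

\title{Shortest meridians and moduli spaces of handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hainaut and Petersen proved that the hyperbolic surfaces which are cut into planar pieces by their short geodesics form a classifying space $\HM_g\subset\M_g$ for the handlebody group. We show that $\HM_g$ is diffeomorphic to the quotient of the whole Teichm\"uller space by the handlebody group, and that it deformation retracts onto a compact polyhedron of dimension $4g-5$, which is the least possible. In particular the handlebody horoball is a classifying space for proper actions, answering a question of Andrew--Hensel--Hughes--Wade. The results hold with marked points and disks, and extend to all compression bodies.
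\end{abstract}

\section{Introduction}

\subsection{The handlebody group and its classifying spaces}
Let $V$ be a handlebody of genus $g\geq1$ with $n$ marked points and $m$ marked disks on its boundary, where $2g-2+n+m>0$. Removing the points and the open disks from $\partial V$ gives a surface $S$. We write $\Mod_{g,n}^m$ for its mapping class group, with punctures and boundary fixed pointwise. The classes which extend over $V$ form the \emph{handlebody group} $\HMod_{g,n}^m$.

Fix $0<\eps<\log(3+2\sqrt2)$. Let $T$ be the Teichm\"uller space of hyperbolic metrics on $S$ with cusps at the punctures and parametrized geodesic boundary components of length $\eps$, and put $\M_{g,n}^m=T/\Mod_{g,n}^m$. A \emph{meridian} is a curve on $S$ which bounds a disk in $V$. A system of disjoint meridians is \emph{simple} if it cuts $S$ into pieces of genus zero. For $L>0$ we set
\[ T_L=\{X\in T:\text{ there is a simple system of meridians, each of length}<L\text{ on }X\}.\]
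These open sets exhaust $T$. The set $T_\eps$ is called the \emph{handlebody horoball}. Its quotient by the handlebody group is the locus $\HM_{g,n}^m\subset\M_{g,n}^m$ of surfaces which are cut into pieces of genus zero by their geodesics of length $<\eps$. Let us recall what is known about these spaces.
\begin{enumerate}
\item Hainaut--Petersen \cite[Theorem 1.4]{HP} proved that $\HM_{g,n}^m$ is an orbifold classifying space for $\HMod_{g,n}^m$; equivalently, $T_\eps$ is contractible. Their proof rests on Giansiracusa's theorem on the handlebody operad \cite{Gia}. They deduce that the top weight cohomology of $\M_g$ injects into the cohomology of $\HMod_g$.
\item Petersen--Wade \cite{PW} gave a second proof of contractibility. Using a cocompact truncation of $T_\eps$, they showed that $\HMod_{g,n}^m$ is a virtual duality group of dimension
\[ d=\begin{cases}4g-5& n=m=0,\\ 4g-4+n+2m&\text{otherwise.}\end{cases}\]
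The number $d$ is also the virtual cohomological dimension of $\Mod_{g,n}^m$, by Harer \cite{Har}. The equality of the two dimensions is due to Hirose \cite{Hir}.
\item Ramadas--Silversmith--Vogtmann--Winarski \cite{RSVW} studied $T/\HMod_{g,n}$ as the moduli space of complex handlebodies. For $n=0$ it is unmarked Schottky space.
\item Andrew--Hensel--Hughes--Wade \cite[Problem 5]{AHHW} asked whether $T_\eps$ is a classifying space for \emph{proper} actions when $\eps$ is small, that is, whether finite subgroups have contractible fixed point sets in it.
\end{enumerate}

\subsection{Horoballs and Teichm\"uller space}
The theorem of Hainaut--Petersen says that the inclusion $T_\eps\subset T$ is a homotopy equivalence. Our first theorem says that the two spaces are the same as manifolds with group action, and that the bound on the lengths need not be small.

\begin{thm}\label{thm:diffeo}
For all $0<L'<L$ there is an $\HMod_{g,n}^m$-equivariant diffeomorphism $T\to T_L$ which is the identity on $T_{L'}$. It is isotopic to the identity of $T$ through equivariant open embeddings. In particular there is a diffeomorphism of orbifolds
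\[ \HM_{g,n}^m\;\cong\; T/\HMod_{g,n}^m.\]
\end{thm}

Thus unmarked Schottky space, which is an infinite-sheeted cover of $\M_g$, is diffeomorphic to an open subset of $\M_g$. We will also see that it is the product of $\R$ with the interior of a compact orbifold with boundary (Proposition \ref{prop:core}). The question of \cite{AHHW} has a positive answer:

\begin{cor}\label{cor:proper}
For every $L>0$, the fixed point set in $T_L$ of any finite subgroup of $\HMod_{g,n}^m$ is diffeomorphic to a Euclidean space. Hence $T_L$ is a classifying space for proper actions.
\end{cor}

The proof starts from the observation that on \emph{every} hyperbolic surface, the meridians which are not consequences of shorter meridians are pairwise disjoint. They can therefore all be shrunk at the same rate. Neither Giansiracusa's theorem nor the contractibility of the disk complex is used, so we also obtain a new proof of the theorem of Hainaut--Petersen.

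\subsection{Spines}
The dimension of $T$ is $6g-6+2n+3m$, whereas the lower bound for the dimension of a classifying space for proper actions is $d$. Our second theorem shows that the bound is attained cocompactly inside the horoball.

\begin{thm}\label{thm:spine}
For every $L>0$ there is an $\HMod_{g,n}^m$-invariant polyhedron $\mathcal K\subset T_L$ of dimension $d=\vcd\HMod_{g,n}^m$, with compact quotient, which is an equivariant strong deformation retract of both $T_L$ and $T$.
\end{thm}

For the mapping class group, spines go back to Harer \cite{Har} in the punctured case. For closed surfaces, Aramayona--Mart\'inez-P\'erez \cite{AM} constructed an abstract classifying space for proper actions of dimension $4g-5$, and a spine of this dimension is the subject of Irmer's preprint \cite{Irm}. The handlebody group has infinite index, so it does not act cocompactly on any of these spaces, and we do not use them.

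Our arguments apply to any compression body, and we give them in that generality. The definitions are in Subsection \ref{sub:tight}.

\begin{thm}\label{thm:compression}
Let $C$ be a nontrivial compression body with exterior boundary $\partial V$, and let $G\subset\Mod_{g,n}^m$ be its mapping class group. Then $\vcd G=d$. The first two sentences of Theorem \ref{thm:diffeo}, Corollary \ref{cor:proper} and Theorem \ref{thm:spine} hold with $G$ in place of the handlebody group.
\end{thm}

\begin{rem}
The methods have several antecedents. Surgery along an outermost arc is classical. That minimizing objects are disjoint because of an exchange argument is familiar from the equivariant loop theorem of Meeks--Yau \cite{MY}, from the nested cuts of Dicks--Dunwoody \cite{DD}, and from shortest separating geodesics in plane domains \cite{Com}. The patching of Fenchel--Nielsen vector fields follows Ji--Wolpert \cite{JW}. Riemann--Hurwitz estimates for fixed point sets play a similar role in \cite{AM} as in our Section \ref{sec:sheaves}.
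\end{rem}

\begin{rem}
The diffeomorphism in Theorem \ref{thm:diffeo} comes from a flow with explicit properties. The spine in Theorem \ref{thm:spine} is obtained by handle trading. It is not canonical, and we have no combinatorial description of its cells.
\end{rem}

\section{Some hyperbolic geometry and surgery of disks}

\subsection{Length functions}
Write $\Gamma=\Mod_{g,n}^m$. It is virtually torsion-free, and acts smoothly and properly on $T$, freely if $m>0$. A \emph{curve} is an isotopy class of essential nonperipheral simple closed curves on $S$, and a \emph{multicurve} is a set of pairwise disjoint curves. Let $\ell_\gamma(X)$ be the length of the geodesic representative of $\gamma$ on $X$, and let $\sys(X)=\min_\gamma\ell_\gamma(X)$. We use four standard facts; see \cite{Bus,FM} and \cite[Section 2]{HP}.
\begin{enumerate}
\item[(a)] (Fenchel--Nielsen) The lengths of the curves in a multicurve are part of a smooth coordinate system on $T$.
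\item[(b)] (Collar lemma) If $\gamma$ and $\delta$ intersect, then $\sinh(\ell_\gamma/2)\sinh(\ell_\delta/2)>1$. Note that $\sinh(\eps/2)<1$.
\item[(c)] (Wolpert) As $Y\to X$ we have $\ell_\gamma(Y)/\ell_\gamma(X)\to1$, uniformly in $\gamma$. For any $b$, only finitely many curves have length $\leq b$ at some point of a given compact subset of $T$.
\item[(d)] (Mumford) For $\delta>0$, the group $\Gamma$ acts cocompactly on $\{\sys\geq\delta\}$.
\end{enumerate}

\subsection{Tight meridians}\label{sub:tight}
Put $\bar S=\partial V$. A \emph{compression body} $C$ with exterior boundary $\bar S$ is obtained from $\bar S\times[0,1]$ by attaching $2$-handles along disjoint curves in $\bar S\times\{0\}$, and filling the resulting boundary spheres with balls. We identify $\bar S$ with $\bar S\times\{1\}$. Let
\[ N=\ker(\pi_1\bar S\to\pi_1C),\qquad G=\{\phi\in\Gamma:\phi_*N=N\}.\]
We assume that $C$ is \emph{nontrivial}, meaning that $N\neq1$. The group $G$ consists of the classes that extend over $C$. In particular $G=\HMod_{g,n}^m$ when $C=V$; see \cite{Hen}.

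A \emph{meridian} is a curve on $S$ whose conjugacy class in $\pi_1\bar S$ lies in $N$. By Dehn's lemma it bounds an embedded disk in $C$. A \emph{generating system} is a multicurve of meridians which normally generates $N$, and $T_L$ denotes the set of points at which some generating system has all its lengths $<L$.

For $C=V$ this agrees with the introduction. Indeed, a simple system cuts $V$ into balls, so it is generating. Conversely, a generating system spans a subgroup of rank $g$ in $H_1(\bar S)$, so no complementary piece has positive genus.

\begin{defn}
A meridian $a$ is \emph{tight} at $X\in T$ if it does not lie in the normal subgroup of $\pi_1\bar S$ generated by the meridians of length strictly less than $\ell_a(X)$.
\end{defn}

\begin{prop}\label{prop:tight}
For every $X\in T$, the tight meridians form a generating system.
\end{prop}

\begin{proof}
The meridians normally generate $N$. By (c) we may argue by induction on length, and we find that the tight meridians do so too. It remains to show that they are disjoint.

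Let $a$ and $b$ be distinct geodesic meridians which intersect. Choose transverse properly embedded disks $D_a,D_b\subset C$ bounded by them. Every point of $a\cap b$ is an endpoint of exactly one arc of $D_a\cap D_b$, and the endpoints of each such arc divide $a$ into two segments and $b$ into two segments. Among all the segments obtained from all the arcs, let $c$ be a shortest one, and let $\alpha$ be the corresponding arc. By symmetry we may assume $c\subset a$. Let $b_1,b_2$ be the segments into which $\partial\alpha$ divides $b$.

The interior of $c$ is disjoint from $b$. Otherwise an arc of $D_a\cap D_b$ would start in the interior of $c$. Being disjoint from $\alpha$ in $D_a$, it would also end there, and cut off a shorter segment. Hence $c\cup b_1$ and $c\cup b_2$ are simple loops. They are null-homotopic in $C$, because $c$, $b_1$ and $b_2$ are all homotopic to $\alpha$ relative to their endpoints.

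The segment $c$ is no longer than $b_1$ or $b_2$, so both loops have length at most $\ell_b(X)$. They also have corners. So each of them is either trivial in $\pi_1\bar S$, or isotopic to a meridian strictly shorter than $b$. Since $b$ is the product of the two loops, suitably oriented, $b$ is not tight.
\end{proof}

Let $f(X)$ be the greatest length of a tight meridian at $X$. The meridians of length $<f(X)$ do not normally generate $N$, by the definition of tightness. Together with Proposition \ref{prop:tight} this gives
\[ f(X)=\min_{\sigma}\max_{a\in\sigma}\ell_a(X),\]
where $\sigma$ runs over the generating systems. So $f$ is $G$-invariant, it is continuous by (c), and $T_L=\{f<L\}$.

\begin{lem}\label{lem:compact}
For $b,\delta>0$, the group $G$ acts cocompactly on $\{f\leq b,\ \sys\geq\delta\}$.
\end{lem}

\begin{proof}
By (d), write $\{\sys\geq\delta\}=\Gamma\cdot K$ with $K$ compact. Suppose that $Y\in K$, $\phi\in\Gamma$ and $f(\phi Y)\leq b$. Then $\phi_*^{-1}N$ is normally generated by curves of length $\leq b$ on $Y$. By (c) there are finitely many possibilities for $\phi_*^{-1}N$, hence for the coset $G\phi$. So the closed set in question is contained in $\bigcup_i G\phi_iK$ for finitely many $\phi_i$.
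\end{proof}

\section{The scaling flow and the hyperbolic model for handlebodies}

\subsection{The flow}
Choose a continuous nonincreasing function $\eta:(0,\infty)\to(0,\eps]$ such that $\eta(t)=\eps$ for $t\leq\eps$, and $\sinh(\eta(t)/2)\sinh(t/2)<1$ for all $t$. A curve $\gamma$ is \emph{pinched} at $X$ if $\ell_\gamma(X)\leq\eta(f(X))$. Let $\mu(X)$ be the set of curves which are tight or pinched at $X$. It is a multicurve, by Proposition \ref{prop:tight} and (b).

\begin{lem}\label{lem:usc}
Every $X\in T$ has a neighborhood on which $\mu(Y)\subset\mu(X)$.
\end{lem}

\begin{proof}
The curves in $\mu(Y)$ have length at most $\max(f(Y),\eps)$, so only finitely many curves occur for $Y$ near $X$. For a fixed curve, not being pinched is an open condition. For a fixed meridian, not being tight is also open, since it is witnessed by finitely many strict inequalities between lengths.
\end{proof}

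The functions $f$ and $\sys$ are not smooth. We will differentiate them along paths using the following obvious principle.
\begin{quote}
$(*)$ Suppose that at each point near $s_0$, a function $u(s)$ agrees with one of finitely many smooth functions, each of which has value $u(s_0)$ and derivative $c$ at $s_0$. Then $u'(s_0)=c$.
\end{quote}

\begin{prop}\label{prop:flow}
There is a complete, smooth, $G$-invariant vector field $\xi$ on $T$ such that
\begin{equation}\label{eq:xi}
(\xi\log\ell_\gamma)(X)=1\qquad\text{for all }X\in T,\ \gamma\in\mu(X).
\end{equation}
Its flow $\Phi$ satisfies $f(\Phi_sX)=e^sf(X)$.
\end{prop}

\begin{proof}
Given $X$, use (a) to form the vector field $\sum_{\gamma\in\mu(X)}\ell_\gamma\,\partial/\partial\ell_\gamma$. By Lemma \ref{lem:usc} it satisfies \eqref{eq:xi} on a neighborhood of $X$. Condition \eqref{eq:xi} is $G$-invariant and preserved by convex combinations. Averaging over the finite stabilizers and patching with an invariant partition of unity gives an invariant field $\xi$ satisfying \eqref{eq:xi}.

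Let $X_s$ be a trajectory. For $s$ near $s_0$ we have $f(X_s)=\ell_a(X_s)$ for some $a\in\mu(X_s)\subset\mu(X_{s_0})$. By continuity, only curves with $\ell_a(X_{s_0})=f(X_{s_0})$ occur. So $(*)$ shows that $\log f(X_s)$ has derivative $1$.

On a bounded time interval we therefore have $f\leq b$ for some $b$. At any time when $\sys\leq\eta(b)$, all the systoles are pinched, so that $\log\sys$ has derivative $1$ by $(*)$. Hence $\sys$ is bounded away from zero on the interval. By Lemma \ref{lem:compact} the trajectory stays in a cocompact set, on which an invariant vector field has a uniform time of existence. So $\xi$ is complete.
\end{proof}

\subsection{Teichm\"uller space and the horoball}

\begin{proof}[Proof of Theorem \ref{thm:diffeo}]
Choose a smooth invariant function $\chi:T\to[0,1]$ which equals $1$ on $\{f\leq L'\}$ and is positive exactly on $T_L$. For $t\in[0,1]$, the field $(1-t+t\chi)\xi$ is complete, since it is obtained by slowing down $\xi$. Call its flow $\Phi^t$, and define
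\[ \Psi_t(X)=\Phi^t_s\,\Phi_{-s}(X)\qquad\text{for any $s\geq0$ with }e^{-s}f(X)\leq L'.\]
This does not depend on $s$, because the two fields agree on $\{f\leq L'\}$. It is equivariant, smooth in $(t,X)$, and the identity on $T_{L'}$, and $\Psi_0=\mathrm{id}$. On each set $T_b$ one can use a single value of $s$, so $\Psi_t$ is an open embedding.

The flow $\Phi^1$ preserves $T_L$, so $\Psi_1(T)\subset T_L$. Conversely, let $Y\in T_L$. The function $\chi$ is positive on the compact piece of trajectory leading backwards from $Y$ to $\{f\leq L'\}$. Hence $\Phi^1_{-s}Y\in T_{L'}$ for large $s$, and then $Y=\Psi_1(\Phi_s\Phi^1_{-s}Y)$. So $\Psi_1:T\to T_L$ is a diffeomorphism. Up to this point $C$ was arbitrary.

Now let $C=V$. We check that $T_\eps/G=\HM_{g,n}^m$. If $X\in T_\eps$, then $X$ carries a simple system of meridians of length $<\eps$. By (b), any other curve of length $<\eps$ lies in a planar piece of the complement, and so is a meridian. Thus the curves of length $<\eps$ normally generate $N$. It follows that if $X$ and $\phi X$ both lie in $T_\eps$, then $\phi\in G$. So $T_\eps/G$ is an open suborbifold of $\M_{g,n}^m$, clearly contained in $\HM_{g,n}^m$. Conversely, a surface in $\HM_{g,n}^m$ has $g$ disjoint geodesics of length $<\eps$ with connected complement, and it has a marking under which these are the standard meridians of $V$.
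\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proper}]
For a finite subgroup $F\subset G$, the map $\Psi_1$ restricts to a diffeomorphism $T^F\to(T_L)^F$. The set $T^F$ is nonempty by Kerckhoff's theorem, and it is the Teichm\"uller space of the quotient orbifold, hence a Euclidean space. More precisely $T$ is a classifying space for proper actions \cite{JW}, and therefore so is $T_L$.
\end{proof}

\subsection{A compact core}

\begin{lem}\label{lem:smooth}
Let $G$ act smoothly and properly on a manifold $Z$, with an invariant vector field $\zeta$. Let $-\infty\leq c\leq-1$, and let $u:Z\to(c,\infty)$ be a continuous invariant function which maps every maximal trajectory onto $(c,\infty)$ with derivative $1$. Then there is a smooth invariant function $\hat u$ with $\zeta\hat u=1$ and $|\hat u-u|\leq3/4$.
\end{lem}

\begin{proof}
Choose a smooth invariant $u_0$ with $|u_0-u|<1/4$, and a smooth function $\kappa\geq0$ on $\R$ which is positive exactly on $(-1/2,1/2)$. With $z_s$ the trajectory through $z=z_0$, put
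\[ \hat u(z)=-\int s\,\kappa(u_0(z_s))\,ds\Big/\int\kappa(u_0(z_s))\,ds.\]
The integrands vanish unless $|u(z)+s|<3/4$, and the denominator is positive. Thus $\hat u$ is smooth and $|\hat u-u|\leq 3/4$. A change of variables gives $\hat u(z_t)=\hat u(z)+t$.
\end{proof}

\begin{prop}\label{prop:core}
There is a smooth manifold $B$, possibly with boundary, on which $G$ acts smoothly, properly and cocompactly, and an equivariant diffeomorphism $T\cong\operatorname{Int}(B)\times\R$, where $G$ acts trivially on $\R$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:smooth} to $\xi$ and $\log f$. The level set of the resulting function at $\log\eps-2$ is an invariant hypersurface $O$ transverse to $\xi$. The flow gives $T\cong O\times\R$, and we have $e^{-3}\eps<f<\eps$ on $O$. Consider the function $\rho=\log(f/\sys)\geq0$ on $O$. By Lemma \ref{lem:compact}, the sets $\{\rho\leq R\}$ are cocompact.

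We claim that $O_+=\{\rho>0\}$ carries an invariant vector field $\zeta$ such that
\begin{equation}\label{eq:zeta}
\big(\zeta\log(\ell_a/\ell_\gamma)\big)(X)=1\qquad\text{whenever }\ell_a(X)=f(X)\text{ and }\ell_\gamma(X)=\sys(X).
\end{equation}
Fix $X\in O_+$. The curves of length $\leq f(X)$ form a multicurve. In coordinates (a) for this multicurve, form the sum of the fields $\ell_a\,\partial/\partial\ell_a$ over those $a$ with $\ell_a(X)=f(X)$. This satisfies \eqref{eq:zeta} near $X$, by (c). Subtract a multiple of $\xi$ to make it tangent to $O$. This does not affect \eqref{eq:zeta}, since all curves of length $\leq\eps$ are pinched at points of $T_\eps$. Patching as before proves the claim.

By $(*)$, the function $\rho$ has derivative $1$ along $\zeta$. By cocompactness it maps every maximal trajectory onto $(0,\infty)$. Apply Lemma \ref{lem:smooth} to $u=\rho-1$. The set $\{\hat u\geq0\}$ is closed in $O$, and the flow identifies it with $\{\hat u=0\}\times[0,\infty)$. So $B=O\setminus\{\hat u>0\}$ is a cocompact manifold with boundary, and $O$ is obtained from it by attaching an open collar. Hence $O\cong\operatorname{Int}(B)$ equivariantly.
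\end{proof}

\section{The stratification by stabilizers}\label{sec:sheaves}

Let $Q=B/G$, and let $q:B\to Q$ be the projection. Apply Illman's theorem \cite{Ill} to the quotient of $B$ by a torsion-free normal subgroup of finite index. After subdivision, we get an equivariant triangulation of $B$ such that $Q$ is a finite simplicial complex and $q$ maps each simplex isomorphically onto its image. The points whose stabilizer has order $\geq i$ form a subcomplex $Q_i\subset Q$. Each \emph{stratum} $Q_i\setminus Q_{i+1}$ is locally the fixed point set of a finite group in $B$, so its components are PL manifolds. The goal of this section is the following statement.

\begin{prop}\label{prop:vanish}
Let $P$ be a component of a stratum of $Q$, and let $\mathcal A$ be the extension by zero to $Q$ of the local system $\Z[\pi_1P]$ on $P$. Then $H^j(Q,\mathcal A)=0$ for $j>d$.
\end{prop}

If $m>0$ this is clear: the action is free, $Q$ is a $K(G,1)$, and $G\subset\Gamma$ has cohomological dimension at most $d$. For the rest of the section we assume $m=0$, and write $M=M_{g,n}$ for the coarse moduli space $T/\Gamma$. We stratify $T/G$ and $M$ by the order of the stabilizer in $G$ and $\Gamma$, respectively. A sheaf of abelian groups is \emph{stratified} if it is locally constant on each stratum. Its stalks need not be finitely generated.

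\begin{lem}\label{lem:transfer}
For every stratified sheaf $\F$ on $Q$ there is a stratified sheaf $\F'$ on $M$ with the same cohomology. If $\F$ vanishes where the stabilizer is trivial, then so does $\F'$.
\end{lem}

\begin{proof}
The boundary of $B$ has an equivariant collar. So restricting $\F$ to $\operatorname{Int}(B)/G$ and pulling back to $T/G\cong\operatorname{Int}(B)/G\times\R$ does not change its cohomology. Let $\F'$ be the direct image of the result under $T/G\to M$.

The image in $M$ of a point $X\in T$ has arbitrarily small neighborhoods $D/\Gamma_X$, where $D$ is a ball in a linear representation of $\Gamma_X$. The preimage of such a neighborhood is a disjoint union of cones $D/F_\alpha$, with $F_\alpha\subset\Gamma_X$. A stratified sheaf on such a cone is constant along the open rays, so its cohomology is its stalk at the apex, in degree zero. Hence the higher direct images vanish, and the stalk of $\F'$ is the product of the stalks at the apices. This description is locally constant as the apex moves in $D^{\Gamma_X}$, and the lemma follows.
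\end{proof}

The strata of $M$ are algebraic, so stratified sheaves on $M$ are \emph{weakly constructible}: they are locally constant along an algebraic stratification. We use Artin vanishing in the following form \cite[Theorem 10.3.8]{KS}: a weakly constructible sheaf on a complex affine variety of dimension $k$ has no cohomology in degrees $>k$.

\begin{lem}\label{lem:small}
If $g+n\leq3$, then $H^j(M,\F)=0$ for all $j>d$ and all stratified sheaves $\F$.
\end{lem}

\begin{proof}
There are five cases. The varieties $M_{1,1}$, $M_{1,2}$ and $M_2$ are affine, of dimension $d=1,2,3$ respectively. The map $M_{2,1}\to M_2$ is proper and its fibers are curves. The higher direct images of $\F$ are therefore weakly constructible and vanish above degree $2$, so the Leray spectral sequence gives vanishing above degree $3+2=d$. Finally $M_3$ is the union of two affine open subsets \cite{FP}. Their intersection is affine, so Mayer--Vietoris gives vanishing above degree $6+1=d$.
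\end{proof}

\begin{lem}\label{lem:singular}
Let $g+n\geq4$, and let $Z\subset M$ be the locus of pointed curves with a nontrivial automorphism. Then $Z$ has complex codimension at least $2$, and $H^j(M,\F)=0$ for all $j\geq d$ and all stratified sheaves $\F$ supported on $Z$.
\end{lem}

\begin{proof}
Consider automorphisms of prime order $p$, with $r\geq n$ fixed points and quotient of genus $h$. The curves with such an automorphism form a closed subvariety of dimension $3h-3+r$, which is the image of a finite cover of $M_{h,r}$ under a finite map. By Riemann--Hurwitz,
\[2g-2=p(2h-2)+r(p-1).\]
For $p=2$ the dimension is therefore $2g-1-h$. For $p\geq3$ we get $r\leq g+2-3h$, so the dimension is at most $g-1$. Hence $Z$ has codimension at least $(3g-3+n)-(2g-1)=g+n-2\geq2$.

Write $Z=Z_1\cup Z_2$, according to whether $h\leq1$ or $h\geq2$. The varieties $M_{0,r}$ and $M_{1,r}$ are affine, so $Z_1$ is affine by Chevalley's theorem on finite morphisms. Its complex dimension is at most $2g-1$, which is less than $d$. The variety $Z_2$ is empty unless $g\geq3$, and then its \emph{real} dimension is at most $2\max(2g-3,g-1)=4g-6<d$. The kernel of the surjection $\F\to\F|_{Z_1}$ is supported on $Z_2$, so the result follows from the long exact sequence.
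\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
The sheaf $\mathcal A$ is stratified. Lemmas \ref{lem:transfer}, \ref{lem:small} and \ref{lem:singular} settle all cases except the one where $g+n\geq4$ and the stabilizers along $P$ are trivial.

In that case, let $\Sigma\subset B$ be the set of points with nontrivial stabilizer. It has real codimension at least $4$ in the contractible manifold $B$. So $B\setminus\Sigma$ is the universal cover of $P$, and $H^j(Q,\mathcal A)=H^j_c(B\setminus\Sigma,\Z)$. Consider the exact sequence
\[ H^{j-1}_c(\Sigma,\Z)\to H^j_c(B\setminus\Sigma,\Z)\to H^j_c(B,\Z).\]
The right-hand group is $H^j(G',\Z[G'])$ for a torsion-free subgroup $G'\subset G$ of finite index. It vanishes for $j>d$, since $G'\subset\Gamma$. The left-hand group is $H^{j-1}(Q,q_!\Z_\Sigma)$. The sheaf $q_!\Z_\Sigma$ is stratified and vanishes on $P$, so this group vanishes for $j-1\geq d$ by Lemmas \ref{lem:transfer} and \ref{lem:singular}.
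\end{proof}

\section{Handle trading and the spine}

\subsection{Collapses}
We work with compact polyhedra inside a fixed one, and refer to \cite{RS} for PL topology. Put $I=[0,1]$. For $A'\subset A$, we write $A\searrow_dA'$ if $A$ collapses onto $A'\cup K$ for some polyhedron $K$ of dimension at most $d$. The next lemma is a form of Zeeman's lemma on trails.

\begin{lem}\label{lem:trail}
If $A\searrow_dA'$ and $\dim K\leq d$, then $A\cup K\searrow_dA'$, by a collapse that removes only points of $A\setminus A'$. In particular the relation $\searrow_d$ is transitive.
\end{lem}

\begin{proof}
Replacing $K$ by the closure of $K\setminus A$, we may assume $\dim(K\cap A)<d$. Triangulate so that all the polyhedra are subcomplexes and the given collapse is simplicial. Arrange its elementary collapses in order of decreasing dimension, and perform only those whose free face has dimension $\geq d$. These faces do not lie in $K$, so they are also free in the union with $K$. What remains outside $A'$ has dimension at most $d$.
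\end{proof}

We need the following theorem of Wall \cite[Theorem 3]{Wall}. Let $Y$ be a compact connected PL manifold, and let $Y_1$ be a compact codimension zero submanifold of $\partial Y$. If $(Y,Y_1)$ is $r$-connected and $r\leq\dim Y-4$, then $Y$ is obtained from a collar of $Y_1$ by attaching handles of index $>r$.

\begin{lem}\label{lem:handles}
Let $W$ be a compact connected PL manifold of dimension $w$. Suppose that $\partial W$ is the union of two codimension zero submanifolds $\partial_0$ and $\partial_1$, possibly empty, which meet in their common boundary. Assume that $H^j(W,\partial_0;\Z[\pi_1W])=0$ for $j>d$, and that $d\geq3$ or $w\leq d+1$. Then $W\times I\searrow_d\partial_0\times I$.
\end{lem}

\begin{proof}
Let $\widetilde W$ be the universal cover, and let $\widetilde\partial_1$ be the preimage of $\partial_1$. Poincar\'e--Lefschetz duality gives
\begin{equation}\label{eq:dual}
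H_i(\widetilde W,\widetilde\partial_1)=0\qquad\text{for }i<w-d.
\end{equation}
The product $W\times I$ collapses onto $(\partial_0\times I)\cup(W\times\{0\})$, which settles the case $w\leq d$. If $w=d+1$, then $\partial_1\neq\varnothing$ by \eqref{eq:dual}. Starting from $\partial_1$ we can collapse away all top-dimensional simplices of $W$, which settles this case too.

Suppose that $w\geq d+2$. By \eqref{eq:dual}, $\widetilde\partial_1$ is nonempty and connected. So $\partial_1$ is connected and $\pi_1\partial_1\to\pi_1W$ is onto. Put
\[Y=W\times I,\qquad Y_1=(W\times\partial I)\cup(\partial_1\times I).\]
By van Kampen's theorem, $\pi_1Y_1\to\pi_1Y$ is an isomorphism. Moreover $H_i(\widetilde Y,\widetilde Y_1)=H_{i-1}(\widetilde W,\widetilde\partial_1)=0$ for $i\leq w-d$. By the Hurewicz theorem, $(Y,Y_1)$ is $(w-d)$-connected. Since $d\geq3$ we have $w-d\leq\dim Y-4$, so Wall's theorem applies.

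Turning the resulting handle decomposition upside down, we see that $Y$ is obtained from a collar of $\partial_0\times I$ by attaching handles of index at most $(w+1)-(w-d+1)=d$. Each handle collapses onto the union of its core and its attaching region. We conclude by Lemma \ref{lem:trail} and induction on the number of handles.
\end{proof}

\subsection{Construction of the spine}

\begin{proof}[Proof of Theorem \ref{thm:spine}]
We allow $C$ to be any nontrivial compression body. Fix $i$. Let $R$ be a second derived neighborhood of $Q_{i+1}$ in $Q_i$, and let $W$ be a component of the closure of $Q_i\setminus R$. Then $W$ is a compact PL manifold, and it is a deformation retract of a component $P$ of the stratum $Q_i\setminus Q_{i+1}$. Its boundary is the union of $\partial_0=W\cap R$ and a part $\partial_1$ coming from $\partial B$.

The sheaf $\mathcal A$ of Proposition \ref{prop:vanish} has no cohomology on the mapping cylinder $R$, since it vanishes on $Q_{i+1}$. By excision,
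\[H^j(W,\partial_0;\Z[\pi_1W])=H^j(Q,\mathcal A)=0\qquad\text{for }j>d.\]
The only cases with $d<3$ are $(g,n,m)=(1,1,0)$, $(1,2,0)$ and $(1,0,1)$. In these cases $(\dim B,d)$ is $(1,1)$, $(3,2)$ and $(2,2)$, so that $\dim W\leq d+1$. Thus Lemma \ref{lem:handles} always applies, and gives $Q_i\times I\searrow_dR\times I$. Since $R$ collapses onto $Q_{i+1}$, we obtain $Q_i\times I\searrow_dQ_{i+1}\times I$.

Starting from $K_1=\varnothing$, Lemma \ref{lem:trail} now provides polyhedra $K_i$ of dimension at most $d$ and collapses
\[ (Q_i\times I)\cup K_i\ \searrow\ (Q_{i+1}\times I)\cup K_{i+1}\]
which remove only points of $(Q_i\setminus Q_{i+1})\times I$. For large $i$ we have $Q_i=\varnothing$. So $Q\times I$ collapses onto a polyhedron $K$ of dimension at most $d$.

These collapses lift to $B\times I$. Subdivide so that they are simplicial, and pull back the triangulation. Consider an elementary collapse of a simplex $\bar\sigma$ from a free face $\bar\tau$, with lifts $\tau\subset\sigma$. The interiors of $\bar\sigma$ and $\bar\tau$ lie in the same stratum, so the inclusion of stabilizers $G_\sigma\subset G_\tau$ is an equality. Hence $\sigma$ is the only lift of $\bar\sigma$ containing $\tau$, and $\tau$ is a free face. We may therefore collapse all the translates of $(\sigma,\tau)$ simultaneously and equivariantly. It follows that the preimage $\mathcal K$ of $K$ is an equivariant strong deformation retract of $B\times I$.

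By Proposition \ref{prop:core}, $T$ deformation retracts equivariantly onto a copy of $B\times I$, and hence onto a copy of $\mathcal K$. The function $f$ is bounded on the cocompact set $\mathcal K$. After applying the flow $\Phi$ we may assume that $\mathcal K\subset T_{L'}$ for some $L'<L$. Conjugating the retraction by the diffeomorphism of Theorem \ref{thm:diffeo} shows that $T_L$ retracts onto $\mathcal K$ as well. Finally $\dim\mathcal K\geq\vcd G$, and $\vcd G=d$ by the next lemma.
\end{proof}

For handlebodies the following lemma is contained in \cite{Hir,PW}. It completes the proof of Theorem \ref{thm:compression}, whose other assertions were proved above for arbitrary $C$.

\begin{lem}
For every compression body, possibly trivial, one has $\vcd G=d$.
\end{lem}

\begin{proof}
The upper bound holds because $G\subset\Gamma$. For the lower bound we show, by induction on $g$, that $G$ contains a duality group of dimension $d$. An extension of duality groups is a duality group, and the dimensions add \cite[Theorem 3.5]{BE}.

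Adding a marked point extends $G$ by $\pi_1S$, and replacing a marked point by a marked disk extends $G$ by $\Z$. In both cases $d$ increases by the dimension of the kernel. So we may assume that $(g,n,m)$ is $(1,1,0)$ or $(g,0,0)$. If $C$ is trivial, then $G=\Gamma$ is a virtual duality group of dimension $d$ \cite{Har}. If $C$ is a solid torus, take the subgroup generated by a Dehn twist.

Otherwise $g\geq2$, and we cut $C$ along an essential disk. The result is either one compression body of genus $g-1$ with two marked points, or two compression bodies of positive genera $g_1+g_2=g$ with one marked point each. The group $G$ contains an extension by $\Z$ of the corresponding group, or product of groups. By induction it contains a duality group of dimension $1+(4g-6)$, respectively $1+(4g_1-3)+(4g_2-3)$. Both numbers equal $4g-5$.
\end{proof}

\end{document}
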